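\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{mathrsfs}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{discussion}[equation]{Discussion}

\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
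\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\strSh}{\mathscr O}
\newcommand{\ints}{\mathbb Z}
\newcommand{\projective}{\mathbb P}
\newcommand{\affine}{\mathbb A}
\DeclareMathOperator{\homology}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Normalized blow-ups with prescribed cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent normal local domain of dimension $d \geq 3$ that
contains its residue field $\Bbbk$, assumed algebraically closed; for
instance, $R = \Bbbk[[x,y,z]]$. For a zero-dimensional ideal $I$, let $X$ be
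the normalized blow-up of $I$. We prove that, as $I$ varies in this one ring,
the modules $\oplus_{n \geq 1}\homology^i(X, \strSh_X(n))$,
$1 \leq i \leq d-2$, take all possible values: any graded modules of finite
length over a polynomial ring in $d$ variables, placed in any positive
degrees, occur simultaneously. It follows that the vanishing theorem of
S.~Itoh (J.~Algebra, 1988) and the specialization theorem of Itoh and of
J.~Hong and B.~Ulrich are optimal in every such Cohen-Macaulay ring, regular
rings included. Letting the ring vary among the Cohen-Macaulay finite
extensions of a complete regular local ring of any characteristic, we also
determine exactly which modules are the second local cohomology module of a
normalized extended Rees ring.
\end{abstract}

\maketitle

\section{Results}
\label{sec:results}

Let $(R, \frakm, \Bbbk)$ be an analytically unramified Noetherian local ring
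of dimension $d$ and let $I$ be an $\frakm$-primary ideal. The integral
closures $\overline{I^n}$ of its powers define the \emph{normalized blow-up}
$X = \Proj\left(\oplus_{n \geq 0}\overline{I^n}t^n\right)$, with ample
invertible sheaf $\strSh_X(1) = I\strSh_X$, and the \emph{extended Rees ring}
$A = \oplus_{n \in \ints}\overline{I^n}t^n$. Put $\frakn = ItA + t^{-1}A$.
Questions about this filtration (its Hilbert function, its reduction number,
the depth of $A$) are usually settled by computing the groups
$\homology^i(X, \strSh_X(n))$, or, what is nearly the same, the local
cohomology modules $\homology^{i+1}_\frakn(A)$.

If $R$ is regular and $d=2$, then the higher cohomology of $\strSh_X(n)$
vanishes for all $n \geq 0$, by the work of O.~Zariski and
J.~Lipman~\cite{Lipman69}. This fails for $d = 3$, as examples of
S.~D.~Cutkosky~\cite{Cutkosky90} and of S.~Huckaba and
C.~Huneke~\cite{HuckabaHuneke99} show. What survives is a theorem of
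S.~Itoh~\cite[Theorem~2]{Itoh88}, extended by J.~Hong and
B.~Ulrich~\cite[Theorem~1.2]{HongUlrich14}: if $R$ is Cohen-Macaulay and
$d \geq 3$, then
\begin{equation}
\label{equation:itoh}
\homology^2_\frakn(A)_n = \homology^1(X, \strSh_X(n)) = 0
\quad\text{for every } n \leq 0.
\end{equation}

One would like to know what else is true of $\homology^2_\frakn(A)$.
M.~Kummini and S.~K.~Masuti~\cite{KumminiMasuti15} studied this module for
$d=3$, assuming that the normal Hilbert coefficient
$\bar e_3(I) = \length_R \homology^2(X, \strSh_X)$ is zero. They showed that
the degrees in which it is non-zero then form an interval starting at $1$, and
they used Boij-S\"oderberg theory to constrain its module structure. Their
motivation was a conjecture of Itoh~\cite{Itoh92}, that $\bar e_3(I) = 0$
forces $A$ to be Cohen-Macaulay when $R$ is Gorenstein; a proof of that
conjecture has since been announced by T.~J.~Puthenpurakal~\cite{Put24}.
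Nothing below depends on it.

We consider the question with no hypothesis on $I$. Our main theorem is that
in positive degrees every module occurs, and that one need not leave a given
ring to find it.

\begin{theorem}
\label{theorem:main}
Let $\Bbbk$ be an algebraically closed field and $(R, \frakm)$ an excellent
normal local domain of dimension $d \geq 3$ with $\Bbbk \subseteq R$ and
$R/\frakm = \Bbbk$. Let $M^1, \ldots, M^{d-2}$ be graded
$\Bbbk[T_1, \ldots, T_d]$-modules of finite length, concentrated in positive
degrees. Then there exist an integrally closed $\frakm$-primary ideal $I$, a
minimal reduction $(q_1, \ldots, q_d)$ of $I$ and graded isomorphisms
\[
\bigoplus_{n \geq 1}\homology^i(X, \strSh_X(n)) \simeq M^i,
\qquad 1 \leq i \leq d-2,
\]
under which $q_jt$ acts as $T_j$ and $\frakm$ acts as zero. Moreover
$t^{-1} \colon \homology^i(X, \strSh_X(n+1)) \to \homology^i(X, \strSh_X(n))$
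is zero for these $i$ and all $n \geq 1$.
\end{theorem}

The characteristic of $\Bbbk$ is arbitrary, and there is no shift in the
isomorphisms. The case to keep in mind is $R = \Bbbk[[x,y,z]]$.

To state some consequences, write $I = (f_1, \ldots, f_l)$, let
$R' = R[z_1, \ldots, z_l]_{\frakm R[z_1, \ldots, z_l]}$ and let
$h = \sum z_jf_j$ be the generic element of $I$. Say that $\overline{I^n}$
\emph{specializes} if its image in $R'/(h)$ generates the integral closure of
$I^nR'/(h)$. This is so for $n=1$ and for $n \gg 0$;
see~\cite[Theorem~1]{Itoh92} and~\cite{HongUlrich14}.

\begin{corollary}
\label{corollary:main}
Let $R$ be as in Theorem~\ref{theorem:main}, and suppose that it is
Cohen-Macaulay.
\begin{enumerate}
\item \label{enum:htwo}
Every graded $\Bbbk[T_1, \ldots, T_d]$-module of finite length concentrated in
positive degrees is isomorphic to $\homology^2_\frakn(A)$ for some $I$.
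\item \label{enum:bundle}
For every vector bundle $\calE$ on $\projective^{d-1}_\Bbbk$ there exists $I$
such that
$\homology^i(X, \strSh_X(n)) \simeq \homology^i(\projective^{d-1}, \calE(n))$
for all $n \geq 1$ and $1 \leq i \leq d-2$.
\item \label{enum:specialize}
For every finite set $\Sigma$ of integers $\geq 2$ there exists $I$ such that
$\overline{I^n}$ specializes if and only if $n \notin \Sigma$.
\end{enumerate}
\end{corollary}

In a regular ring the actions of $t^{-1}$ and $\frakm$ cannot be prescribed
freely (Remark~\ref{remark:bs}). If the ring is allowed to vary, then they
can, and all the lower local cohomology of $A$ can be prescribed in all
degrees at once. Mixed characteristic is permitted in our second result.

\begin{theorem}
\label{theorem:vary}
Let $(S, \frakp)$ be a complete regular local ring of dimension $d \geq 3$ and
let $A_S = S[\frakp t, t^{-1}]$. For $2 \leq i \leq d$, let $N^i$ be a graded
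$A_S$-module of finite length with $N^i_n = 0$ for all $n < 3-i$. Then there
is a Cohen-Macaulay local domain $R$, finite over $S$, such that for
$I = \frakp R$ we have $\homology^i_\frakn(A) \simeq N^i$ as graded
$A_S$-modules, for $2 \leq i \leq d$.

In particular, a graded $A_S$-module is isomorphic to
$\homology^2_\frakn(A)$, for $I = \frakp R$ in some reduced Cohen-Macaulay
local finite extension $R$ of $S$, if and only if it has finite length and is
concentrated in positive degrees.
\end{theorem}

These theorems are modelled on those of A.~P.~Rao~\cite{Rao79} for space
curves and of E.~G.~Evans and P.~Griffith~\cite{EvansGriffith79} for normal
domains. There a given module is realized after a sufficiently large shift,
and the variety is built to fit it. For ordinary powers of ideals, a
realization theorem for Sally modules in suitably constructed Cohen-Macaulay
rings appears in~\cite{Ubiquity26}. We know of no earlier result of this kind
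for the ideals of a fixed ring. Our results do not control the top cohomology
of $X$, so they do not decide Itoh's conjecture (Remark~\ref{remark:top}).

Theorem~\ref{theorem:main} is proved in three steps. The construction of Rao
and Evans-Griffith gives a subvariety $\Gamma \subseteq \projective^d$ of
codimension two whose ideal sheaf has the required cohomology. Every
exceptional divisor over a regular ring is ruled, so we cannot use a general
hypersurface through $\Gamma$; we place $\Gamma$ on a normal \emph{rational}
hypersurface $F$ instead. Next, using a $\mathbb Q$-divisor in the manner of
M.~Demazure~\cite{Demazure88}, we build a cone over $F$ in which only one
graded piece has intermediate cohomology, and we show that this cone is a
chart of a blow-up of affine space. Finally, a sufficiently ample twist
transfers cohomology from a point of a blow-up of $R$ to an ideal of $R$.
The idea of finding a cone on a blow-up of a regular ring is already present
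in~\cite{Cutkosky90}. Theorem~\ref{theorem:vary} has a separate, elementary
proof.

Section~\ref{sec:prelims} collects the background that we need. The cone is
constructed in Section~\ref{sec:cone}. The results stated above are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:further} contains an example and
remarks on their limits.

\section{Preliminaries}
\label{sec:prelims}

Except in the proof of Theorem~\ref{theorem:vary}, $\Bbbk$ is algebraically
closed, $d \geq 3$, and $M^1, \ldots, M^{d-2}$ are fixed modules as in
Theorem~\ref{theorem:main}. We call a sheaf \emph{acyclic} if its higher
cohomology vanishes.

\begin{discussion}
\label{discussion:facts}
Let $Y$ be an excellent normal integral scheme and $\calA$ a non-zero ideal
sheaf. The normalized blow-up $g \colon X \to Y$ of $\calA$ is the unique
projective birational morphism from a normal scheme such that $\calA\strSh_X$
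is invertible and $g$-ample. One has
$g_*(\calA^n\strSh_X) = \overline{\calA^n}$, and
$\oplus_{n \geq 0}\overline{\calA^n}$ is a finitely generated
$\strSh_Y$-algebra.

Suppose that $Y$ is itself the normalized blow-up of an $\frakm$-primary ideal
of an excellent normal local domain $(R, \frakm)$, and that $\calA$ contains a
power of $\frakm\strSh_Y$. For $N \gg 0$, the $\frakm$-primary ideal
\begin{equation}
\label{equation:compose}
I = \homology^0(Y, \overline{\calA}(N)) \subseteq R
\end{equation}
generates $\overline{\calA}(N)$, and
$I\strSh_X = \calA\strSh_X \otimes g^*\strSh_Y(N)$ is ample. Hence $X$ is the
normalized blow-up of $I$, and $I = \homology^0(X, I\strSh_X)$ is integrally
closed.

If $R$ is Cohen-Macaulay, then the exact sequence
of~\cite[Appendix~2]{Itoh88} gives
\begin{equation}
\label{equation:local}
\homology^{i+1}_\frakn(A) \simeq
\bigoplus_{n \in \ints}\homology^i(X, \strSh_X(n)),
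\qquad 1 \leq i \leq d-2.
\end{equation}
\end{discussion}

We will use the following uniform version of Serre vanishing twice.

\begin{lemma}
\label{lemma:serre}
Let $Y$ be projective over a Noetherian ring, with $\strSh_Y(1)$ ample. Let
$\calB = \oplus_{j \geq 0}\calB_j$ be a finitely generated graded
$\strSh_Y$-algebra with $\calB_0 = \strSh_Y$. There exists $\kappa \geq 1$
such that $\calB_j(m)$ is globally generated and acyclic whenever $j \geq 1$
and $m \geq \kappa j$.
\end{lemma}

\begin{proof}
Choose $a \geq 0$ such that $\calB_j(aj)$ is globally generated for the
finitely many $j$ needed to generate $\calB$. Then
$\calB' = \oplus_j\calB_j(aj)$ is a quotient of a polynomial algebra over
$\strSh_Y$, so it is a coherent sheaf on some $Y \times \affine^l$. By Serre's
theorems for this projective scheme over $\affine^l$, there is $m_0 \geq 1$
such that $\calB'(m)$ is globally generated and acyclic for $m \geq m_0$. The
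same then holds for its summands $\calB_j(aj+m)$. Take $\kappa = a + m_0$.
\end{proof}

\begin{definition}
\label{definition:realize}
Let $(R, \frakm)$ be an excellent normal local domain with
$\Bbbk \subseteq R$ and $R/\frakm = \Bbbk$. Let $\fraka \neq 0$ be an ideal,
not necessarily $\frakm$-primary, with normalized blow-up $X$. We say that
$\fraka$ \emph{realizes} $(M^i)$ if there are a linear surjection
$\theta \colon \overline{\fraka}/\frakm\overline{\fraka} \to
\Bbbk[T_1, \ldots, T_d]_1$
and graded isomorphisms
\[
\bigoplus_{n \geq 1}\homology^i(X, \fraka^n\strSh_X) \simeq M^i,
\qquad 1 \leq i \leq d-2,
\]
under which $\frakm$ acts as zero and $qt$ acts as $\theta(q)$ for every
$q \in \overline{\fraka}$.
\end{definition}

\section{A cone over a rational hypersurface}
\label{sec:cone}

In this section $\projective^d = \Proj \Bbbk[T_0, \ldots, T_d]$, and $T_0$
acts as zero on each $M^i$. The first proposition is the construction
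of~\cite{Rao79, EvansGriffith79}, arranged so that $\Gamma$ lies on a
hypersurface of less than half the degree of the shift.

\begin{proposition}
\label{proposition:gamma}
There exist a normal integral subscheme $\Gamma \subseteq \projective^d$ of
codimension two, an integer $b \geq 1$ and a non-zero form
$\beta \in \homology^0(\calI_\Gamma(b))$ such that
\[
\bigoplus_{n \in \ints}\homology^i(\projective^d, \calI_\Gamma(2b+1+n))
\simeq M^i, \qquad 1 \leq i \leq d-2,
\]
as graded $\Bbbk[T_0, \ldots, T_d]$-modules.
\end{proposition}

\begin{proof}
Let $\calE$ be the direct sum of $\strSh_{\projective^d}$ and the sheaves
associated to the $(i+1)$st syzygy modules of the $M^i$ over
$\Bbbk[T_0, \ldots, T_d]$. It is a vector bundle, of rank $\rho \geq 1$ say,
and $\oplus_n\homology^i(\calE(n)) \simeq M^i$ for $1 \leq i \leq d-2$. Choose
$a \geq 1$ such that $\calE(a-1)$ is globally generated, and put
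$b = c_1(\calE) + a\rho$. Then $b \geq \rho$. Take a general homomorphism
\[
\psi \colon \strSh(-a)^{\oplus\rho} \longrightarrow \calE \oplus \strSh(b+1).
\]
The bundle of such homomorphisms is globally generated after twisting by
$\strSh(-1)$, so its sections generate the first-order jets at every point.
Hence, in any characteristic, $\psi$ is transversal to the stratification by
rank (cf.~\cite{Kleiman69}). Its degeneracy scheme $\Gamma$ is therefore empty,
or Cohen-Macaulay of codimension two and smooth outside a set of codimension
at least six in $\projective^d$. By the Hilbert-Burch theorem there is an
exact sequence
\[
0 \longrightarrow \strSh(-a)^{\oplus\rho} \longrightarrow
\calE \oplus \strSh(b+1) \longrightarrow \calI_\Gamma(2b+1)
\longrightarrow 0.
\]
This gives the asserted isomorphisms. The summand $\strSh(b+1)$ maps to
$\calI_\Gamma(2b+1)$ by the determinant $\beta$ of the general map
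$\strSh(-a)^{\oplus\rho} \to \calE$. It is non-zero and has degree $b$.

If $\Gamma$ were empty, the sequence would split, and $\strSh(-1)$ would be a
summand of the globally generated bundle $\calE(a-1) \oplus \strSh(a+b)$. So
$\Gamma$ is non-empty, and it is normal by Serre's criterion. It is connected
because $\homology^1(\calI_\Gamma) = M^1_{-2b-1} = 0$.
\end{proof}

\begin{proposition}
\label{proposition:monoid}
There are homogeneous coordinates $y_0, \ldots, y_d$ on $\projective^d$ such
that, for every $e \gg 0$, $\Gamma$ lies on a normal integral hypersurface
\[
F = \{\alpha y_0 + \alpha' = 0\}
\]
of degree $e$, where $\alpha$ and $\alpha'$ are non-zero forms in
$y_1, \ldots, y_d$.
\end{proposition}

\begin{proof}
By Bertini's theorem, a general three-dimensional linear subspace $\Pi$ meets
$\Gamma$ in a smooth irreducible curve. By~\cite[IV, Theorem~3.10]{Hartshorne77}
there is a point of $\Pi$, not on this curve, from which the curve projects
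birationally onto a plane curve having at most nodes. Choose coordinates in
which this point is $[1:0:\cdots:0]$. Projection from it is a finite map
$\nu \colon \Gamma \to \projective^{d-1} = \Proj \Bbbk[y_1, \ldots, y_d]$.
Let $H \subseteq \projective^{d-1}$ be the plane that is the image of $\Pi$,
let $\calQ = \coker(\strSh_{\projective^{d-1}} \to \nu_*\strSh_\Gamma)$, and
let $\calC$ be the annihilator of $\calQ$.

The formation of $\calQ$ commutes with restriction to $H$, so $\calQ|_H$ is the
direct sum of the residue fields of the nodes. Near a node, $\calQ$ is
therefore cyclic, and $\calC\strSh_H$ is the maximal ideal of the node. In
particular $\calC$ contains an element of order one there. For $e \gg 0$, let
$\alpha$ be a general section of $\calC(e-1)$. The hypersurface
$\{\alpha = 0\} \subseteq \projective^{d-1}$ is smooth at the nodes, and by
Bertini's theorem it is smooth outside $\Supp\calQ$. Its singular locus thus
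misses the plane $H$, and so has codimension at least three in
$\projective^{d-1}$. The hypersurface is then normal and connected, so $\alpha$
is irreducible.

The section $\alpha y_0$ of $\nu_*\strSh_\Gamma(e)$ maps to zero in
$\calQ(e)$. Since $e \gg 0$, it is the restriction of a form $-\alpha'$ in
$y_1, \ldots, y_d$. After adding to $\alpha'$ a general multiple of the
equation of $\nu(\Gamma)$, we may assume that $\alpha$ does not divide
$\alpha'$. Then $F = \{\alpha y_0 + \alpha' = 0\}$ is integral and contains
$\Gamma$.

It is smooth where $\alpha \neq 0$. Each component of $F \cap \{\alpha = 0\}$
is the cone over the closure of a point $\zeta \in \projective^{d-1}$ of
codimension two, and $\alpha$ has order one at $\zeta$. At the generic point of
that cone, the coordinate along the lines of the cone is transcendental over
the residue field of $\zeta$, so $\alpha y_0 + \alpha'$ also has order one.
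Thus the hypersurface $F$ is regular in codimension one, and hence normal.
\end{proof}

\begin{notation}
Fix such an $F$ of degree $e > b$, so that $\beta$ is non-zero on $F$. Write
\[
P = \Bbbk[y_1, \ldots, y_d] \subseteq
C = \Bbbk[y_0, \ldots, y_d]/(\alpha y_0 + \alpha')
\quad\text{and}\quad \calJ = \calI_\Gamma\strSh_F.
\]
Then $C_j = \homology^0(F, \strSh_F(j))$ and $C[1/\alpha] = P[1/\alpha]$. The
ideal sheaf $\calJ$ is radical, hence integrally closed. As $F$ is a
hypersurface containing $\Gamma$, for $1 \leq i \leq d-2$ we have
\begin{equation}
\label{equation:onF}
\bigoplus_{n \in \ints}\homology^i(F, \strSh_F(n)) = 0
\quad\text{and}\quad
\bigoplus_{n \in \ints}\homology^i(F, \calJ(2b+1+n)) \simeq M^i.
\end{equation}
\end{notation}

\begin{proposition}
\label{proposition:cone}
There is a finitely generated graded normal domain $\Lambda \supseteq C$, with
$\Lambda_0 = \Bbbk$, that has the following properties. Here
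$\fraka = C_1\Lambda$.
\begin{enumerate}
\item \label{enum:invertible}
$\fraka$ is invertible away from the maximal ideal $\Lambda_+$.
\item \label{enum:realizes}
$\fraka\Lambda_{\Lambda_+}$ realizes $(M^i)$.
\item \label{enum:chart}
$\Lambda = P[J/G]$ for some $P_+$-primary ideal $J$ and some $G \in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi \colon F' \to F$ be the normalized blow-up of $\calJ$, and write
$\calJ\strSh_{F'} = \strSh_{F'}(-\Gamma')$. For a non-zero homogeneous fraction
$\phi$ of elements of $C$, let $[\phi]$ be its divisor on $F'$. Note that
$[\beta] \geq \Gamma'$. Fix an integer $r \geq 2$ larger than all the
coefficients of $[\alpha]$, and put
\[
D' = 2[\beta] - \Gamma' + \tfrac{1}{r}[\alpha], \qquad
\calS'_j = \pi_*\strSh_{F'}(\lfloor jD' \rfloor) \otimes \strSh_F(j).
\]
Since $rD'$ is Cartier and $\pi$-ample, $\oplus_{j \geq 0}\calS'_j$ is a
finitely generated $\strSh_F$-algebra. Let $\kappa$ be the constant that
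Lemma~\ref{lemma:serre} provides for it. Let $c = 3\kappa+1$ and let
$\gamma \in C_c$ be general. Then $[\gamma]$ is reduced, and it shares no
component with $[\alpha]$, with $[\beta]$, or with the exceptional locus of
$\pi$. Put
\[
D = D' + \tfrac12[\gamma], \qquad
\calS_j = \pi_*\strSh_{F'}(\lfloor jD \rfloor) \otimes \strSh_F(j)
\simeq \calS'_j\left(c\lfloor j/2 \rfloor\right).
\]
The algebra $\calS = \oplus_{j \geq 0}\calS_j$ is finitely generated for the
same reason as before. It is normal, since it is defined by inequalities on
valuations. We have $\lfloor D \rfloor = 2[\beta] - \Gamma'$, and
$c\lfloor j/2 \rfloor - 1 \geq \kappa j$ for all $j \geq 2$. Therefore
\begin{equation}
\label{equation:pieces}
\begin{gathered}
\calS_0 = \strSh_F, \qquad \calS_1 \simeq \calJ(2b+1),\\
\calS_j(n) \text{ is globally generated and acyclic for } j \geq 2
\text{ and } n \geq -1.
\end{gathered}
\end{equation}

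Let $p \colon U = \Spec_F\calS \to F$ be the projection, and let
$\Lambda = \homology^0(U, \strSh_U) = \oplus_j\homology^0(F, \calS_j)$. The
non-zero elements of $\Lambda_j$ are the homogeneous fractions $\phi$ of degree
$j$ such that $[\phi] + jD \geq 0$. With $\delta = \alpha\beta\gamma$ we have
$\frac{1}{r}[\delta] \leq D \leq 2[\delta]$. Hence
\begin{equation}
\label{equation:sandwich}
C \subseteq \Lambda \subseteq C[1/\delta], \quad\text{and}\quad
\delta^{-m}C_K \subseteq \Lambda \text{ whenever } K \geq m(r + \deg\delta).
\end{equation}

\ref{proposition:cone}\eqref{enum:invertible}:
Choose $l \geq 2$ such that $\calS$ is finite over the subalgebra generated by
$\calS_l$. As $\calS_l$ is globally generated, a basis of its sections defines
a finite morphism from $U$ to the product of $F$ with an affine space. So
$\Lambda$ is a finitely generated normal domain, and
$g \colon U \to \Spec\Lambda$ is projective. It is birational, as
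$C \subseteq \Lambda$. The ideal $\fraka\strSh_U$ is the image of the map
$p^*\strSh_F(1) \to \strSh_U$ induced by $\strSh_F(1) \subseteq \calS_1$. Thus
$\fraka\strSh_U \simeq p^*\strSh_F(1)$, which is invertible and ample. Hence
$g$ is the normalized blow-up of $\fraka$.

Let $\tau \in \homology^0(F, \calS_l(-1))$ and $y \in C_1$, so that
$\tau y \in \Lambda_l$. The open set $\{\tau y \neq 0\}$ of $U$ is a principal
open subset of the affine scheme $p^{-1}\{y \neq 0\}$. So $g$ is an isomorphism
over $\Spec\Lambda[1/\tau y]$. By~\eqref{equation:pieces}, the elements
$\tau y$ generate $\calS_l$. Their common zero set in $U$ is therefore the zero
section, which $g$ maps to $\Lambda_+$. Consequently $g$ is an isomorphism away
from $\Lambda_+$, and $\fraka$ is invertible there.

\ref{proposition:cone}\eqref{enum:realizes}:
Since $p$ is affine,
\begin{equation}
\label{equation:sum}
\homology^i(U, \fraka^n\strSh_U) =
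\bigoplus_{j \geq 0}\homology^i(F, \calS_j(n)).
\end{equation}
Let $1 \leq i \leq d-2$ and $n \geq 1$. By~\eqref{equation:onF}
and~\eqref{equation:pieces}, only the summand with $j=1$ can be non-zero, and it
is $M^i_n$. Multiplication respects the grading by $j$. Hence $\Lambda_+$ acts
as zero, and
$\overline{\fraka} = \oplus_j\homology^0(F, \calS_j(1))$ acts through its
summand with $j=0$, which is $C_1 = \Bbbk[T_0, \ldots, T_d]_1$. Let $\theta$ be
the projection to this summand followed by $T_0 \mapsto 0$. Localizing at
$\Lambda_+$ does not change these modules, so the assertion follows.

\ref{proposition:cone}\eqref{enum:chart}:
Choose $s$ such that $\alpha^s\delta \in P$, and put
$G_0 = \alpha^{s+1}\delta$. Then $C[1/\delta] = P[1/G_0]$. Since $\Lambda$ is
finitely generated, \eqref{equation:sandwich} shows that
$\Lambda = P[J'/G]$, where $G$ is a positive power of $G_0$ and $J' \ni G$ is
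an ideal generated by forms of positive degree. In $C$, the element $G$ divides
a power of $\delta$. So~\eqref{equation:sandwich} also gives
$G^{-1}P_+^K \subseteq \Lambda$ for $K \gg 0$. Take $J = J' + P_+^K$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

The next proposition moves cohomology from a point of a blow-up down to the
base. We will apply it twice: first to pass from the cone to a regular ring,
and then to pass from a regular ring to $R$.

\begin{proposition}
\label{proposition:transfer}
Let $(R, \frakm)$ be as in Definition~\ref{definition:realize}, let $Y$ be the
normalized blow-up of an $\frakm$-primary ideal, and let $y \in Y$ be a closed
point. Let $\fraka$ be an ideal of $\strSh_{Y,y}$ that contains a power of
$\frakm$ and is invertible on the punctured spectrum of $\strSh_{Y,y}$. If
$\fraka$ realizes $(M^i)$, then so does some integrally closed $\frakm$-primary
ideal $I$ of $R$. For this ideal the maps
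$t^{-1} \colon \homology^i(X, \strSh_X(n+1)) \to \homology^i(X, \strSh_X(n))$
are zero for $n \geq 1$ and $1 \leq i \leq d-2$.
\end{proposition}

\begin{proof}
Let $\calA$ be the largest ideal sheaf on $Y$ with stalk $\fraka$ at $y$. It
contains a power of $\frakm\strSh_Y$. We first reduce to the case in which
$\calA$ is invertible away from $y$. The ideal $\calA\calA^{-1}$ defines the
closed set $Z$ where $\calA$ is not invertible. This set lies in the closed
fibre, and $y$ is either outside it or isolated in it. So there is an ideal
sheaf that equals $\calA\calA^{-1}$ away from $y$ and is the unit ideal near
$y$. Replace $Y$ by its normalized blow-up, and $\calA$ by the extended ideal.
This does not change $\strSh_{Y,y}$. By Discussion~\ref{discussion:facts}, $Y$
is still the normalized blow-up of an $\frakm$-primary ideal. A factor of an
invertible ideal is invertible, so $\calA$ is now invertible away from $y$.

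Let $g \colon X \to Y$ be the normalized blow-up of $\calA$; it is an
isomorphism away from $y$. Take $N \gg 0$ and define $I$
by~\eqref{equation:compose}. By Lemma~\ref{lemma:serre} we may assume that
\[
g_*\strSh_X(n) = \overline{\calA^n}(Nn)
\]
is acyclic for all $n \geq 1$. For $i \geq 1$, the sheaf $R^ig_*\strSh_X(n)$ is
supported at $y$. Let $\sigma \in \frakm_y$ generate the ideal $\strSh_Y(N)_y$.
The Leray spectral sequence, followed by division by $\sigma^n$, gives
\begin{equation}
\label{equation:leray}
\homology^i(X, \strSh_X(n)) \simeq \left(R^ig_*\strSh_X(n)\right)_y \simeq
\homology^i\left(X_y, \fraka^n\strSh_{X_y}\right)
\quad\text{for all } i \geq 1 \text{ and } n \geq 1,
\end{equation}
where $X_y = X \times_Y \Spec\strSh_{Y,y}$ is the normalized blow-up of
$\fraka$.

Under~\eqref{equation:leray}, $\frakm$ acts through $\frakm_y$, and for
$q \in I$ the element $qt$ acts as $(q/\sigma)t$. The elements $q/\sigma$
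generate $\overline{\fraka}$, and $\strSh_{Y,y}$ has residue field $\Bbbk$.
Hence $q \mapsto \theta(q/\sigma)$ is surjective, and $I$ realizes $(M^i)$.
Finally, $t^{-1}$ corresponds to $\sigma$ times the map induced by
$\fraka^{n+1} \subseteq \fraka^n$. This is zero for $1 \leq i \leq d-2$,
because $\frakm_y$ annihilates $M^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Use the notation of Proposition~\ref{proposition:cone}, and let
$R_0 = P_{P_+}$. Since $\Lambda = P[J/G]$ is normal, $\Lambda_{\Lambda_+}$ is
the local ring of a closed point on the normalized blow-up of $JR_0$. The ideal
$\fraka$ contains $P_+$. By Propositions~\ref{proposition:cone}
and~\ref{proposition:transfer}, some $P_+$-primary ideal $I_0$ of $R_0$
realizes $(M^i)$.

Now let $Y$ be the normalized blow-up of the maximal ideal of $R$. It is
regular at the generic points of its closed fibre, and its regular locus is
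open. So it has a regular closed point $y$. The ring $\strSh_{Y,y}$ has
dimension $d$ by the dimension formula, and has residue field $\Bbbk$. A
regular system of parameters defines a local homomorphism
$R_0 \to \strSh_{Y,y}$ that is an isomorphism on completions. For excellent
rings normalization commutes with completion, and the cohomology modules in
question have finite length. Hence, by flat base change, the
$\frakm_y$-primary ideal $I_0\strSh_{Y,y}$ realizes $(M^i)$.
Proposition~\ref{proposition:transfer} now gives an integrally closed
$\frakm$-primary ideal $I$ of $R$ that realizes $(M^i)$, with $t^{-1}$ acting
as stated.

Any $d$ general $\Bbbk$-linear combinations of generators of $I$ generate a
minimal reduction, and $\theta$ maps them to a basis of
$\Bbbk[T_1, \ldots, T_d]_1$. After a linear change we obtain
$q_1, \ldots, q_d$ with $\theta(q_j) = T_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:main}]
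\eqref{enum:htwo}: Combine Theorem~\ref{theorem:main}
with~\eqref{equation:itoh} and~\eqref{equation:local}.

\ref{corollary:main}\eqref{enum:bundle}: Take
$M^i = \oplus_{n \geq 1}\homology^i(\calE(n))$.

\ref{corollary:main}\eqref{enum:specialize}: Take
$M^1 = \oplus_{n \in \Sigma}\Bbbk(-n+1)$, with all the $T_j$ acting as zero.
Let $X' = X \times_R \Spec R'$, and let $W \subseteq X'$ be the zero scheme of
the section $ht$ of $\strSh_{X'}(1)$. Then $W$ is a localization of the total
space of the vector bundle
$\ker(\strSh_X^{\oplus l} \to \strSh_X(1))$, so it is normal and integral.
Away from the closed point it coincides with $\Spec R'/(h)$. Since $R'/(h)$ is
Cohen-Macaulay of dimension at least two, it is a normal domain. Therefore $W$
is the normalized blow-up of $IR'/(h)$, and there is an exact sequence
\[
\overline{I^n}R' \longrightarrow \overline{I^nR'/(h)} \longrightarrow
\homology^1(X', \strSh_{X'}(n-1)) \xrightarrow{\;ht\;}
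\homology^1(X', \strSh_{X'}(n)).
\]
By flat base change and~\eqref{equation:itoh}, for $n \geq 1$ the third term is
$M^1_{n-1} \otimes_R R'$ and the last map is zero. So the first map is
surjective if and only if $n \notin \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:vary}]
Write $\frakp = (x_1, \ldots, x_d)$, and let $\ord$ be the $\frakp$-adic order
valuation. The ring $A_S$ is regular of dimension $d+1$, and its homogeneous
maximal ideal $\mathfrak M$ is generated by the regular sequence
$t^{-1}, x_1t, \ldots, x_dt$. Take a minimal graded free resolution
$L^i_\bullet$ of $N^i$, and put
\[
E = \bigoplus_{i=2}^d \ker\left(L^i_{i-1} \to L^i_{i-2}\right)
\;\subseteq\; L = \bigoplus_{i=2}^d L^i_{i-1}.
\]
Then $\homology^i_{\mathfrak M}(E) \simeq N^i$ for $2 \leq i \leq d$. It is
enough to find $R$ for which $A$ is the direct sum of $E$ and a free
$A_S$-module. We may assume that $E \neq 0$.

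We first describe $E$ by a square matrix. In the $j$th term of the Koszul
complex on $t^{-1}, x_1t, \ldots, x_dt$, the generators have degree at least
$j-2$. So $L^i_{i-1}$ is generated in degrees at least $(3-i) + (i-3) = 0$.
Write $L = \oplus_{j=1}^\mu A_S(-a_j)$, with all $a_j \geq 0$. The resolutions
become split exact on inverting $t^{-1}$. Hence the degree-zero part $V$ of
$E[t]$ is a direct summand of $S^\mu$; let $\rho$ be its rank. As $L/E$ is
torsion-free,
\[
E_n = \{v \in V : \ord(x_1^{a_j}v_j) \geq n \text{ for all } j\}.
\]
Among the $\mu$ linear forms $v \mapsto x_1^{a_j}v_j$ on $V$, choose $\rho$
whose determinant has the least possible order. By Cramer's rule, the other
forms are combinations of these with coefficients of non-negative order. The
chosen forms therefore define an injection $\Phi \colon V \to S^\rho$ such that
\begin{equation}
\label{equation:Phi}
E_n = \Phi^{-1}(\frakp^nS^\rho) \quad\text{for all } n \in \ints.
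\end{equation}

Choose $0 \neq f \in \frakp$ with $fS^\rho \subseteq \Phi(V)$. Let
$m = \ord f$, let $N > 2\rho m$ be prime to $m$, and let
$B = S[w]/(w^N - f)$. Any extension $\nu$ of $\ord$ to a field containing an
$N$th root $w$ of $f$ has $\nu(w) = m/N$. The numbers $jm/N$, $0 \leq j < N$,
are distinct modulo $\ints$. So $B$ is a domain, and
\[
\nu\Bigl(\sum_{j=0}^{N-1}c_jw^j\Bigr) =
\min_j\left(\ord c_j + jm/N\right), \qquad c_j \in S.
\]
If $\nu(c_jw^j) \geq n$, then $(c_jw^j)^N = c_j^Nf^j \in \frakp^{nN}$. Hence
$\overline{\frakp^nB} = \{\xi \in B : \nu(\xi) \geq n\}$.

Identify $S^\rho$ with $\oplus_{j=\rho}^{2\rho-1}Sw^j$, and define
\[
R = S + \Phi(V) + fB + w^{2\rho}B
= S \oplus \bigoplus_{j=1}^{\rho-1}Sfw^j \oplus \Phi(V) \oplus
\bigoplus_{j=2\rho}^{N-1}Sw^j.
\]
This is a subring of $B$, because $fB + w^{2\rho}B$ is an ideal that contains
the product of any two elements of $\Phi(V)$. It is a domain, finite and free
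over $S$, so it is a complete Cohen-Macaulay local domain. Since $B$ is
integral over $R$, we have
$\overline{\frakp^nR} = \{\xi \in R : \nu(\xi) \geq n\}$. This filtration is
the direct sum of its restrictions to the displayed summands. Each of the
summands $S$, $Sfw^j$ and $Sw^j$ contributes a shifted copy of $A_S$ to $A$.
For $j < 2\rho$ we have $jm/N < 1$, so $\Phi(V)$ contributes
$\oplus_n\left(\Phi(V) \cap \frakp^nS^\rho\right)t^n$. This is $E$,
by~\eqref{equation:Phi}, and the first assertion is proved.

The `if' part of the second assertion is the case $i=2$ of the first. The
`only if' part follows from~\eqref{equation:itoh}, \eqref{equation:local} and
Serre vanishing.
\end{proof}

\section{Further remarks}
\label{sec:further}

\begin{example}
Let $R = \Bbbk[[x,y,z]]$ and $m \geq 1$. Taking $M^1 = \Bbbk(-m)$ gives an
ideal $I$ for which $\homology^1(X, \strSh_X(n))$ is one-dimensional for
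$n = m$ and zero for every other integer $n$. More generally, every finitely
supported function from the positive integers to the non-negative integers is
$n \mapsto \length_R\homology^1(X, \strSh_X(n))$ for some $I$. So the result
of~\cite{KumminiMasuti15} that these groups are non-zero on an initial interval
of degrees has no analogue without the hypothesis $\bar e_3(I) = 0$, even in a
regular ring.
\end{example}

\begin{remark}
\label{remark:bs}
Theorem~\ref{theorem:vary} would be false if $R$ were required to be regular.
Suppose that $R$ is regular and that $Q$ is a parameter ideal which is a
reduction of $I$. The Brian\c{c}on-Skoda theorem of Lipman and
A.~Sathaye~\cite{LipmanSathaye81} says that
$t^{-(d-1)}A \subseteq R[Qt, t^{-1}]$. The latter ring is Cohen-Macaulay of
dimension $d+1$. Hence $t^{-(d-1)}$ annihilates $\homology^i_\frakn(A)$ for all
$i \leq d$. We do not know which non-zero actions of $t^{-1}$ and $\frakm$
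occur over a regular ring.
\end{remark}

\begin{remark}
\label{remark:top}
Theorem~\ref{theorem:main} makes no assertion about
$\homology^{d-1}(X, \strSh_X(n))$, nor about non-positive twists when
$i \geq 2$. For $d=3$, \eqref{equation:sum} and~\eqref{equation:leray} show that
$\homology^2(X, \strSh_X(1))$ contains $\homology^2(F, \strSh_F(1))$, which is
non-zero once $e \geq 5$. By~\cite[Section~4]{KumminiMasuti15}, this forces
$\bar e_3(I) > 0$ when $R$ is Cohen-Macaulay. In Theorem~\ref{theorem:vary} the
free summands of $A$ likewise contribute to the top cohomology. Neither
construction, therefore, addresses which modules occur when $\bar e_3(I) = 0$.
\end{remark}

\end{document}
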